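\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,natbib,hyperref}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\theoremstyle{definition}
\newtheorem{Ex}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\ind}[1]{\mathbf{1}(#1)}
\newcommand{\KG}{\operatorname{KG}}
\newcommand{\JIT}{\operatorname{JIT}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{\textbf{Motivating Effort When Rewards and Completion Rates Are Both Uncertain}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal uses information about the reward from a task to keep an agent from quitting. We solve the general nonstationary case left open by \citet{Liu25}, allowing any prior and any dependence of the completion rate on the reward. If the principal is weakly less patient than the agent, the optimal policy has a closed form with no further assumption. If she is more patient, it has a closed form in all pessimistic and all optimistic environments, and in any other environment where two benefit--cost ratios order the unprofitable tasks alike. Each such task is then revealed at the moment when an agent who knew only that the task ranks at least that high would give up. The condition on the ratios is sharp: without it, the best order of disclosure can reverse with the prior, and for some priors no order of the tasks is optimal. We characterize optimal policies in that case as well. Finally, dynamic disclosure can be strictly valuable even when the principal is patient and the uninformed agent grows more optimistic.
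\end{abstract}

\noindent\textbf{Keywords:} Dynamic information design, informational incentives, optimal stopping, index policies

\section{Introduction}
A manager who cannot pay for effort can often still decide what her subordinate knows. This paper asks how she should use that power when he also learns on his own, from the fact that the work is not yet finished.

Think of a research director (she) and a scientist (he) who is developing a drug candidate. She knows the candidate's prospects and he does not. Some candidates are valuable but slow, some are modest but quick, and some are not worth his time, although she would like every one of them to be pursued. Which disappointing candidates should she reveal first, and when? Could she do equally well with one announcement at the start?

\citet{Liu25} introduces a model of this situation (Section~\ref{sec:model}). The task has an unknown reward, called its quality, and is completed at a Poisson rate. The agent pays a flow cost until he finishes or quits for good. Liu finds the optimal policy when the completion rate is the same for all qualities, and when there are only two qualities. The case with many qualities and quality-dependent completion rates is posed there as an open problem. We solve it, and we do not require the prior to have a density or the primitives to be monotone.

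Our solution rests on one construction (Section~\ref{sec:splice}). Take the policies that would be optimal if only participation mattered. They form a family indexed by the shadow price of participation. For each member, compute when the agent would walk away from it. Then follow each member up to that time and pass to the next. For an impatient principal, this \emph{spliced cascade} is the unique optimal policy in every environment (Proposition~\ref{prop:imp}).

A patient principal faces a harder problem, because a task that is not worth keeping today may be worth keeping for the sake of later effort. Call a task \emph{bad} if the agent would refuse it under full information. Two ratios of the principal's benefit to the agent's loss describe a bad task: the \emph{flow ratio}, for one instant of work, and the \emph{total ratio}, for work until completion. The flow ratio gives the optimal order of disclosure in pessimistic environments, and the total ratio gives it in optimistic ones. If the two ratios agree, their common order is optimal in any environment (Proposition~\ref{prop:pat}). In all three cases the timing follows the same \emph{just-in-time} rule: a task is revealed when an agent who knew only that the task ranks at least that high would quit.

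One might hope that some fixed order always works. This is false. When the ratios conflict, the order can reverse with the prior, and the principal may need to randomize over arbitrarily many tasks at once (Proposition~\ref{prop:sharp}). In this last region we do not give a formula in terms of the primitives. We give a necessary and sufficient condition for optimality (Lemma~\ref{lem:price}), show that timing is still just-in-time, and show that for generic finite priors the solution is explicit up to finitely many constants (Proposition~\ref{prop:gen}). Table~\ref{tab} collects these results.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|}
\hline
\textbf{Environment (any prior)} & \textbf{Impatient} ($r_p>r$) & \textbf{Patient} ($r_p\le r$)\\ \hline
Pessimistic & Spliced cascade & Just-in-time, by flow ratio\\ \hline
Stationary or optimistic & Spliced cascade & Static, by total ratio\\ \hline
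Mixed, ratios agree & Spliced cascade & Just-in-time, by both ratios\\ \hline
Mixed, ratios conflict & Spliced cascade & Just-in-time, order depends on prior\\ \hline
\end{tabular}
\caption{Optimal policies. The first row contains the open case of \citet{Liu25}.}\label{tab}
\end{table}

We then return to the value of dynamic disclosure (Section~\ref{sec:value}). In the cases that Liu solves, it has two sources: an impatient principal, or an uninformed agent who grows pessimistic. With many qualities the second source must be restated. What matters is whether the agent would give up \emph{after hearing the good message of the participation-only optimum} (Proposition~\ref{prop:value}). Pessimism of the uninformed agent is neither necessary nor sufficient for that.

\subsection{Related Literature}
The paper belongs to the literature on Bayesian persuasion \citep{KG11}, and to its dynamic branch in which information rewards effort \citep{ES20,Smolin21}. The model and the question are from \citet{Liu25}. The optimal policies in Propositions 1--5 of that paper are special cases of ours, and the silent phase in our Lemma~\ref{lem:splice} extends its Free-Riding Lemma.

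The closest methodological work is \citet{KSZ24}. For persuasion in stopping problems with finitely many states and a compact time set, they prove strong duality with a time-dependent multiplier. They solve applications, including a linear one with a continuum of states, by conjecturing the support of the solution and verifying it. Our Lemma~\ref{lem:price} is a version of their duality for an infinite horizon and an arbitrary prior. The first part of Proposition~\ref{prop:gen} parallels their result that obedience binds wherever stopping occurs if the principal loves time risk; see also the block structures of \citet{KS22}. What we add is a construction of the multiplier and the policy directly from the primitives, together with the limits of that construction. \citet{SSS24} show, with two states, that relative patience decides between abrupt and gradual revelation. \citet{RSV17} and \citet{ABSS24} ask when greedy disclosure is optimal in other dynamic settings.

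Two of our tools have older roots. Building a monotone function from a family of stopping problems is the idea behind the representation theorem of \citet{BEK04}, and is closely related to isotonic regression \citep{BBBB72} and ironing \citep{Myerson81}. One half of our comparison lemma is the argument that more patient decision makers stop later \citep{QS13}.

\medskip
Section~\ref{sec:model} presents the model and Section~\ref{sec:splice} the construction. Sections~\ref{sec:imp} and~\ref{sec:pat} treat the impatient and the patient principal. Section~\ref{sec:value} studies the value of dynamic disclosure, and Section~\ref{sec:concl} concludes. Proofs are in Appendix~\ref{app}.

\section{Model}\label{sec:model}
The quality $q$ lies in a Borel set $\mathcal Q\subseteq[0,\infty)$ and has prior $F$ with finite mean. While the agent works, he pays a flow cost $c>0$ and completes the task at Poisson rate $\lambda_q>0$. Completion is public and ends the relationship. It pays $q$ to the agent and $b(q)\in(0,\overline b]$ to the principal. The functions $\lambda$ and $b$ are measurable and otherwise arbitrary. The agent discounts at rate $r>0$ and the principal at rate $r_p>0$. Quitting is irreversible.

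Let $a(q)\equiv\lambda_qq-c$. If the agent plans to quit an unfinished task at time $t\in[0,\infty]$, the agent and the principal expect
\[
v(t,q)=\int_0^t a(q)e^{-(r+\lambda_q)s}\,ds,\qquad w(t,q)=\int_0^t\lambda_qb(q)e^{-(r_p+\lambda_q)s}\,ds.
\]
Write $v(q)$ and $w(q)$ for the values at $t=\infty$. A task is \emph{good} if $a(q)\ge0$ and \emph{bad} otherwise, and $B$ is the event that it is bad. We assume that both $B$ and $\{a(q)>0\}$ have positive probability, since otherwise full disclosure is optimal.

The environment is \emph{pessimistic} if $\lambda_q\le\lambda_{q'}$ for every bad $q$ and good $q'$. It is \emph{optimistic} if the reverse inequality always holds, and \emph{mixed} if it is neither. Any nondecreasing $\lambda$ gives a pessimistic environment. Mixed environments arise naturally when larger rewards take longer, so that both trivial and overambitious tasks are bad.

The principal commits to a rule for disclosing information about $q$, and the agent breaks ties in her favor. Let $\xi$ be a uniform random variable on $(0,1)$, independent of everything else, which she uses to randomize.

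\begin{Def}[Information policy]
A \emph{policy} is a measurable time $\tau(q,\xi)\in[0,\infty]$ at which the principal recommends quitting. Let
\[
f_\tau(t)\equiv\E\big[a(q)e^{-(r+\lambda_q)t}\ind{\tau>t}\big],\qquad U_\tau(s)\equiv\int_s^\infty f_\tau(t)\,dt.
\]
The policy is \emph{obedient} if $U_\tau(s)\ge0$ for all $s\ge0$. It is \emph{optimal} if it maximizes $\E[w(\tau,q)]$ among obedient policies.
\end{Def}

Nothing is lost by this formulation. Any disclosure rule and best response induce a joint law of quality and planned quitting time, which some policy reproduces. That policy is obedient, because $U_\tau(s)$ is what the agent would lose by quitting at $\min\{\tau,s\}$ instead. Conversely, an optimal policy almost surely never stops a good task, since keeping it helps the principal and does not lower $U_\tau$. A recommendation to quit therefore reveals a bad task and is followed, and obedience rules out quitting earlier.

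For a bad task and a horizon $L\in(0,\infty]$, let $I(L,q)\equiv w(L,q)/|v(L,q)|$, and let $I(0,q)$ be the limit as $L\downarrow0$. The two extreme horizons give the \emph{flow ratio} and the \emph{total ratio}:
\[
\theta(q)\equiv I(0,q)=\frac{\lambda_qb(q)}{c-\lambda_qq},\qquad \Theta(q)\equiv I(\infty,q)=\theta(q)\,\frac{r+\lambda_q}{r_p+\lambda_q}.
\]

\section{Prices and Cascades}\label{sec:splice}
\subsection{Price Paths}
A \emph{price path} is a nondecreasing, right-continuous function $P:[0,\infty)\to[0,\infty)$. Its measure $dP$ includes an atom of size $P(0)$ at zero. If the principal is charged $P(s)$ per unit of discounted loss imposed on the agent at time $s$, her profit from keeping a bad task until $t$ is
\begin{equation}\label{eq:Pi}
\Pi_P(t,q)\equiv\int_0^t|a(q)|e^{-(r+\lambda_q)s}\big(\theta(q)e^{(r-r_p)s}-P(s)\big)\,ds.
\end{equation}
We say that $P$ \emph{supports} an obedient policy $\tau$ if $U_\tau=0$ on $\supp dP$ and, almost surely, $\tau=\infty$ for good tasks and $\tau$ maximizes $\Pi_P(\cdot,q)$ over $[0,\infty]$ for bad tasks.

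\begin{Lem}\label{lem:price}
An optimal policy exists. A policy is optimal if and only if some price path supports it. A price path that supports one optimal policy supports all of them.
\end{Lem}

\subsection{Splicing}
A \emph{score} consists of a decay rate $d\ge0$ and a measurable function $\pi(q,\xi)$ that is positive and finite for bad tasks and infinite for good ones. If $d=0$, we require $\pi$ to be atomless conditional on $B$. For each threshold $\eta\ge0$, let
\[
\tau^\eta\equiv\inf\{t\ge0:\pi e^{-dt}\le\eta\},\qquad A_\eta(t)\equiv\E\big[v(\min\{t,\tau^\eta\},q)\big].
\]
The policy $\tau^\eta$ stops a task once its decaying score reaches $\eta$, and $\tau^0=\infty$ is silence. An agent who follows $\tau^\eta$ but walks away at time $t$ earns $A_\eta(t)$. Let $T(\eta)$ be the largest maximizer of the continuous function $A_\eta$ on $[0,\infty]$.

\begin{Def}[Spliced cascade]
The \emph{spliced cascade} of a score is the policy
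\begin{equation}\label{eq:splice}
\tau^*\equiv\sup_{\eta\ge0}\ \min\{\tau^\eta,\,T(\eta)\}.
\end{equation}
Its \emph{threshold path} is $H(t)\equiv\inf\{\eta\ge0:T(\eta)>t\}$.
\end{Def}

\begin{Lem}[Splicing]\label{lem:splice}
For any score, $H$ is a price path, and $\tau^*>t$ if and only if $\pi e^{-dt}>H(t)$. The policy $\tau^*$ is obedient, and $U_{\tau^*}=0$ on $\supp dH$. It is silent before $T(0)$ and gives the agent exactly his no-information payoff.
\end{Lem}

Thus the principal holds the threshold fixed as long as the agent is willing to stay, and raises it only when he is about to leave. What remains is to choose the score.

\section{Impatient Case}\label{sec:imp}
Let $\delta\equiv r_p-r>0$. At a constant price $\eta$, the principal would keep a bad task until $\theta(q)e^{-\delta t}$ falls to $\eta$. This suggests the score $\pi=\theta$, $d=\delta$, for which $\tau^\eta=\delta^{-1}\max\{0,\log(\theta(q)/\eta)\}$ on bad tasks.

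\begin{Prop}\label{prop:imp}
Let $r_p>r$. For every prior, completion rate function and bonus function, the spliced cascade with $\pi=\theta$ and $d=\delta$ is optimal. It is the only optimal policy, up to null sets.
\end{Prop}

The optimal policy never randomizes. At time $t$ it reveals only whether the task is bad with flow ratio at most $H(t)e^{\delta t}$.

If $\lambda$ is constant, each $A_\eta$ is quasi-convex, so $T(\eta)\in\{0,\infty\}$ and $H$ is constant. This yields Liu's two gradual policies. With a single bad quality, the policy stops it at one deterministic date, which is maximally delayed disclosure. In each of these cases one constraint pins down the solution. With many qualities and completion rates, a whole interval of constraints can bind even for an impatient principal, as Example~\ref{ex:exp} below shows.

\section{Patient Case}\label{sec:pat}
Now let $\gamma\equiv r-r_p\ge0$. At a constant price, the profit \eqref{eq:Pi} is quasi-convex in $t$, so a task is either stopped at once or kept forever. We therefore use scores that do not decay.

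\subsection{Just-in-Time Disclosure}
The \emph{flow ranking} orders the pairs $(q,\xi)$ with $q$ bad lexicographically by $(\theta(q),\lambda_q,\xi)$. The \emph{total ranking} orders them by $(\Theta(q),\lambda_q,\xi)$. Given a ranking, the \emph{rank} $\pi$ of a pair is the probability, conditional on $B$, of a lower pair. Since $\xi$ breaks all ties, $\pi$ is uniform on $(0,1)$ conditional on $B$. We discard the null set on which it equals $0$ or $1$.

\begin{Def}[Just-in-time disclosure]
$\JIT$ denotes the spliced cascade with $d=0$ and with the rank as the score.
\end{Def}

Here $T(\eta)$ is the time at which an agent would quit if he learned at the outset that $\pi>\eta$, and nothing else. Since $T$ is monotone, \eqref{eq:splice} reduces to
\[
\tau^*=T(\pi)\quad\text{almost surely on }B.
\]

The static benchmark, $\KG$, is the policy $\tau^\eta$ for the total ranking, where $\eta$ is the least threshold with $A_\eta(\infty)\ge0$. It stops the lowest-ranked tasks at time zero, just enough of them for the agent to break even by completing all the rest. It need not be obedient at later dates.

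We say that \emph{the ratios agree} if there are no bad tasks $q,q'$ with $\theta(q)>\theta(q')$ and $\Theta(q)<\Theta(q')$. This is automatic if $r_p=r$, or if all bad tasks share one completion rate. The next lemma explains why only two horizons need to be checked.

\begin{Lem}\label{lem:horizon}
Let $r_p\le r$. For bad tasks, $\theta(q)\le I(L,q)\le e^{\gamma L}\theta(q)$ for all finite $L$. If $\lambda_q\ge\lambda_{q'}$, then $I(L,q)/I(L,q')$ is nonincreasing in $L\in[0,\infty]$. Hence a task with weakly (strictly) higher flow and total ratios has a weakly (strictly) higher ratio at every horizon.
\end{Lem}

\subsection{Optimal Information Policy}
\begin{Prop}\label{prop:pat}
Let $r_p\le r$.
\begin{enumerate}
\item In a pessimistic environment, $\JIT$ with the flow ranking is optimal. For $t>0$, its threshold is
\begin{equation}\label{eq:myopic}
H(t)=\min\Big\{\eta\ge0:\ \E\big[(\lambda_qq-c)e^{-\lambda_qt}\ind{\pi>\eta}\big]\ge0\Big\}.
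\end{equation}
\item If $\KG$ is obedient, it is optimal and coincides with $\JIT$ for the total ranking. This is always so in an optimistic environment.
\item If the ratios agree, $\JIT$ with the total ranking is optimal in every environment.
\end{enumerate}
\end{Prop}

Part 1 and Proposition~\ref{prop:imp} together settle Liu's open case. If $\lambda$ and $b$ are nondecreasing and $F$ is atomless, the flow ranking is the order of qualities. The patient principal is silent until $T(0)$ and then reveals whether $q$ exceeds a cutoff $\tilde q(t)$ that solves
\[
\int_{\tilde q(t)}^\infty(\lambda_qq-c)e^{-\lambda_qt}\,dF(q)=0.
\]
The agent's expected flow reward is thereby held equal to his flow cost. With two qualities, \eqref{eq:myopic} makes the low quality survive with probability proportional to $e^{-(\lambda_H-\lambda_L)t}$, which is Liu's Poisson disclosure.

\begin{Ex}\label{ex:exp}
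Let $q>0$ be exponential with rate $m<\sqrt{2/c}$, and let $\lambda_q=q$ and $b\equiv1$. Put
\[
t_0=\sqrt{2/c}-m,\qquad k(t)=\frac{\sqrt{c(m+t)^2-1}-1}{m+t}\quad(t\ge t_0).
\]
A patient principal is silent until $t_0$ and then uses the quality cutoff $k(t)$. An impatient principal does exactly the same until some date $t_1\in(t_0,\infty)$. After $t_1$, her cutoff solves $\theta(\tilde q(t))=\theta(k(t_1))e^{\delta(t-t_1)}$.
\end{Ex}

Part 3 goes beyond this greedy rule. In a mixed environment, $\JIT$ may fall silent again after it has begun to disclose. The agent then works through a stretch of expected losses because later gains make up for them.

\subsection{Conflicting Ratios}
Only one case remains: $r_p<r$, a mixed environment, and ratios that conflict. The following properties hold there, as they do in every environment.

\begin{Prop}\label{prop:gen}
Let $r_p<r$ and let $\tau$ be any optimal policy.
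\begin{enumerate}
\item At each finite $t$ in the support of $\tau$, we have $U_\tau(t)=0$. Moreover, quitting at $t$ is optimal for an agent who learns at the outset that $\tau\ge t$, and nothing else.
\item Outside a null set of pairs $(q,\xi)$, a bad task with strictly higher flow and total ratios than another is stopped no earlier.
\item Suppose that $F$ has finite support, with probabilities $\mu_k$ on the qualities $q_k$, and that bad tasks have distinct flow ratios. Then $\tau$ has no atom in $(0,\infty)$, and $(0,\infty)$ splits into finitely many phases. In each phase, either the principal is silent, or she stops a single task $q_i$ gradually according to
\begin{equation}\label{eq:phase}
S_i(t)=\frac{1}{\mu_i|a(q_i)|}\sum_{k\ne i}\mu_k\,a(q_k)\,S_k\,e^{-(\lambda_{q_k}-\lambda_{q_i})t}.
\end{equation}
Here $S_k(t)\equiv\Prb(\tau>t\mid q_k)$, which is constant during the phase for $k\ne i$.
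\end{enumerate}
\end{Prop}

So timing is always just-in-time, and the order always respects the two ratios where they point the same way. Where they do not, no index can supply the order.

\begin{Prop}\label{prop:sharp}
Let $r_p<r$.
\begin{enumerate}
\item Let $q_1,q_2$ be bad tasks with $\theta(q_1)>\theta(q_2)$ and $\Theta(q_1)<\Theta(q_2)$. Suppose that $\mathcal Q$ contains tasks $q_3,q_4$ with $a>0$, $\lambda_{q_3}\ge\lambda_{q_1}$ and $\lambda_{q_4}\le\lambda_{q_2}$. Then for some prior, every optimal policy stops $q_2$ at time zero and keeps $q_1$ beyond time zero with positive probability. For another prior, the roles are exchanged.
\item For each $n\ge2$, there are $n$ good and $n$ bad tasks with the following property. For every $p\in(0,1)^n$, there is a prior under which every optimal policy keeps the $i$th bad task forever with probability $p_i$, and otherwise stops it at time zero. Under these priors, $\KG$ is not obedient.
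\end{enumerate}
\end{Prop}

Suppose that the completion rates of the tasks with $a>0$ span those of the bad tasks. By part 1 and Proposition~\ref{prop:pat}, a single order of disclosure is then optimal for all priors \emph{if and only if} the ratios agree. Part 2 shows that even an order of tasks tailored to the prior can fail, since a cutoff in such an order splits at most one task at time zero.

\section{Value of Dynamic Disclosure}\label{sec:value}
A disclosure rule is \emph{static} if it sends one signal, at time zero. The agent may still quit later of his own accord. Dynamic disclosure is \emph{strictly valuable} if no static rule is optimal.

\begin{Prop}\label{prop:value}
\leavevmode
\begin{enumerate}
\item If $r_p>r$, dynamic disclosure is strictly valuable if and only if silence is not obedient, that is, $\E[v(q)e^{-\lambda_qs}]<0$ for some $s\ge0$.
\item Let $r_p\le r$, and suppose that $\Theta$ is a nondecreasing function of $\theta$ on bad tasks. Dynamic disclosure is strictly valuable if and only if $\KG$ is not obedient, that is, $\E[v(q)e^{-\lambda_qs}\ind{\tau^{\KG}=\infty}]<0$ for some $s>0$.
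\item If every bad task has a strictly lower completion rate than every good task, dynamic disclosure is strictly valuable for all discount rates.
\end{enumerate}
\end{Prop}

The hypothesis on $\Theta$ in part 2 holds if $r_p=r$, if $\lambda$ is constant, or if $\lambda$ and $b$ are nondecreasing. By the second part of Proposition~\ref{prop:sharp}, it cannot be dropped. The test in part 2 involves only the tasks that $\KG$ retains, and beliefs about these can drift in the opposite direction from beliefs about all tasks.

\begin{Ex}[Optimism with valuable dynamics]
Let $c=2$, $r=1\ge r_p$ and $b(q)=q$. The qualities $3,\frac12,1,\frac18$ have completion rates $1,2,3,4$ and prior weights proportional to $2,9,8,12$. The good qualities are $3$ and $1$.

With $z=e^{-t}$, the uninformed agent's odds on a good task are $(2+8z^2)/(9z+12z^3)$. Their derivative in $z$ has the sign of $-18-96z^4$, so they rise with time. The best quality is also the slowest and the worst is the fastest. Hence his belief rises over time in first-order stochastic dominance.

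Both ratios rank $\frac12$ strictly above $\frac18$. The weighted values $v(q)$ are proportional to $1,-3,2,-\frac{18}5$, so $\KG$ stops exactly the quality $\frac18$. Its continuation value is $z^2(1-z)(1-2z)/31$, which is negative for $0<t<\log2$. Dynamic disclosure is therefore strictly valuable, although the principal is patient and the uninformed agent becomes ever more optimistic.
\end{Ex}

\begin{Ex}[Pessimism without valuable dynamics]
Keep $c$, $r$, $r_p$ and $b$ as above. The qualities $3,\frac12,\frac14$ have completion rates $2,2,1$ and prior weights proportional to $1,4,1$. The uninformed agent's belief falls over time toward the worst quality. But $\KG$ stops exactly that quality, and its continuation value is identically zero. So a static policy is optimal.
\end{Ex}

\section{Conclusion}\label{sec:concl}
We have solved the problem of motivating effort with information when the prior is arbitrary and completion rates vary with quality. One formula, \eqref{eq:splice}, gives the optimal policy for every impatient principal. It also gives it for a patient principal whenever the environment is pessimistic or optimistic, or the two benefit--cost ratios agree.

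In the remaining case a fixed order of disclosure need not exist. There, Lemma~\ref{lem:price} tests any candidate policy, static or dynamic, and Proposition~\ref{prop:gen} gives the form of the solution. We have not bounded the number of phases in terms of the number of tasks, and we leave that question for future work.

\appendix
\numberwithin{equation}{section}
\setcounter{Lem}{0}
\renewcommand{\theLem}{\thesection.\arabic{Lem}}
\section{Proofs of Results in the Main Text}\label{app}
Throughout, we consider only policies that never stop a good task. Define
\[
g(t)\equiv\E\big[a(q)e^{-(r+\lambda_q)t}\ind{B^c}\big],\qquad y_\tau(t)\equiv\E\big[|a(q)|e^{-(r+\lambda_q)t}\ind{B,\ \tau>t}\big],
\]
and let $\Gamma(s)\equiv\int_s^\infty g$ and $Y_\tau(s)\equiv\int_s^\infty y_\tau$. These integrals are finite because $|v(q)|\le q+c/r$. We have $\Gamma>0$, and $U_\tau=\Gamma-Y_\tau$ is continuous with $U_\tau(\infty)=0$. On bad tasks, $|a(q)|\le c$. When tasks are indexed, we write $\lambda_i,a_i,\theta_i,\Theta_i$ for the values at $q_i$.

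\subsection{Proofs for Section~\ref{sec:splice}}
\begin{proof}[Proof of Lemma~\ref{lem:price}]
Let $W(\tau)\equiv\E[w(\tau,q)\ind B]$, and let $V\le\overline b$ be its supremum over obedient policies. By Tonelli's theorem, $\int\Gamma\,dP=\int Pg\,dt$ and $\int Y_\tau\,dP=\int Py_\tau\,dt$. Hence
\begin{equation}\label{eq:lag}
\E[\Pi_P(\tau,q)\ind B]=W(\tau)-\int Y_\tau\,dP.
\end{equation}
When $\int\Gamma\,dP<\infty$, let $\mathcal L_P(\tau)$ denote \eqref{eq:lag} plus $\int\Gamma\,dP$. For obedient $\tau$, this equals $W(\tau)+\int U_\tau\,dP$.

\emph{Existence.} Represent a policy by $S(t,q)=\Prb(\tau>t\mid q)$. Up to null sets, these are the measurable $[0,1]$-valued functions that are nonincreasing in $t$. They form a bounded convex subset of $L^2(e^{-t}dt\otimes F)$. This set is closed, because a convergent sequence has an almost everywhere convergent subsequence whose upper limit is again such a function. So it is weakly compact. Both $W$ and $Y_\tau(s)$ integrate $S$ against integrable kernels, so they are weakly continuous on this uniformly bounded set. Stopping all bad tasks at zero is obedient, and therefore a maximizer exists.

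\emph{Sufficiency.} Let $P$ support $\tau$. Since $\Pi_P(\tau,q)\ge\Pi_P(0,q)=0$, \eqref{eq:lag} gives $\int\Gamma\,dP=\int Y_\tau\,dP\le\overline b$. For any obedient $\tau'$,
\[
W(\tau')\le\mathcal L_P(\tau')\le\mathcal L_P(\tau)=W(\tau).
\]
So $\tau$ is optimal. If $\tau'$ is also optimal, both inequalities are equalities, and $P$ supports $\tau'$.

\emph{Necessity.} Let $V_N$ be the value when obedience is imposed only for $s\le N$. Replacing $\tau$ by $\min\{\tau,N\}$ on $B$ restores all constraints and costs at most $\overline be^{-r_pN}$. Thus $V_N\to V$.

We use the Lagrange multiplier theorem \citep[Section 8.3, Theorem 1]{Luenberger69} in the following form. Consider a concave program with finite value and a constraint in $C[0,N]$ that holds strictly at some point. Then there is a nonnegative finite measure on $[0,N]$ for which the supremum of the Lagrangian equals the value. Here, stopping all bad tasks at zero leaves slack of at least $\Gamma(N)>0$. So there is a price path $P_N$ with $\mathcal L_{P_N}(\tau)\le V_N$ for all $\tau$.

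Taking $\tau=0$ on $B$ gives $P_N(t)\Gamma(t)\le\int\Gamma\,dP_N\le\overline b$. By Helly's theorem, a subsequence of $P_N$ converges almost everywhere to a price path $P$. Suppose that $\tau$ is bounded on $B$. Applying Fatou's lemma to $\int P_Ng$ and dominated convergence to $\int P_Ny_\tau$ gives $\int\Gamma\,dP<\infty$ and $\mathcal L_P(\tau)\le V$. Monotone convergence extends this bound to all $\tau$.

For optimal $\tau$ we have $\mathcal L_P(\tau)=V+\int U_\tau\,dP$. Hence $U_\tau=0$ on $\supp dP$, and $\tau$ maximizes \eqref{eq:lag} over all policies. For each rational $t$, the event that the task is bad and $\Pi_P(t,q)>\Pi_P(\tau,q)$ is null, since otherwise switching to $t$ on that event would raise \eqref{eq:lag}. Finally, $\Pi_P(\cdot,q)$ is continuous from $[0,\infty]$ to $[-\infty,\infty)$, so $\tau$ maximizes it almost surely.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:splice}]
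Write $f_\eta\equiv f_{\tau^\eta}$, so that $A_\eta(t)=\int_0^tf_\eta$. Raising $\eta$ removes only bad tasks, so $f_\eta$ is nondecreasing in $\eta$. For $\eta'>\eta$ and $t<T(\eta)$,
\[
A_{\eta'}(T(\eta))-A_{\eta'}(t)\ge A_\eta(T(\eta))-A_\eta(t)\ge0.
\]
Hence $T$ is nondecreasing. For $s\le t$ we have $A_\eta(\infty)-A_\eta(s)\ge\Gamma(t)-(c/r)\Prb(B,\pi>\eta)$. Therefore
\begin{equation}\label{eq:finite}
T(\eta)>t\quad\text{whenever}\quad(c/r)\,\Prb(B,\ \pi>\eta)<\Gamma(t).
\end{equation}
So $H(t)$ is finite, and it equals the Lebesgue measure of $\{\eta\ge0:T(\eta)\le t\}$. Thus $H$ is a price path, and $dH$ is the image of Lebesgue measure on $\{T<\infty\}$ under $T$. Next, $\tau^*>t$ if and only if some $\eta$ satisfies both $T(\eta)>t$ and $\pi e^{-dt}>\eta$. This is equivalent to $\pi e^{-dt}>H(t)$. In particular, $f_{\tau^*}(t)=f_{H(t)}(t)$.

Fix $\varepsilon>0$. Let $\eta_i=i\varepsilon$ and $T_i=T(\eta_i)$ for $i\ge0$, and let $\eta_{-1}=T_{-1}=0$. The intervals $[T_{i-1},T_i)$, $i\ge0$, cover $[0,\infty)$, and $\eta_{i-1}\le H\le\eta_i$ on the $i$th one. On that interval, set $\overline f=f_{\eta_i}$ and $\underline f=f_{\eta_{i-1}}$. Then $\underline f\le f_{\tau^*}\le\overline f$.

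Since $T_i$ maximizes $A_{\eta_i}$, we have $\int_s^{T_i}f_{\eta_i}\ge0$ for $s\le T_i$, and $\int_{T_i}^{T_{i+1}}f_{\eta_i}\le0$. Summing over intervals gives
\begin{equation}\label{eq:sandwich}
\int_s^\infty\overline f\ge0\quad\text{for all }s\ge0,\qquad\int_{T_j}^\infty\underline f\le0\quad\text{for all }j\ge0.
\end{equation}
Moreover,
\[
0\le\overline f(t)-\underline f(t)\le ce^{-rt}\,\Prb\big(B,\ |\pi e^{-dt}-H(t)|\le\varepsilon\big).
\]
As $\varepsilon\to0$, this probability tends to $\Prb(B,\pi e^{-dt}=H(t))$, which is zero for almost every $t$. If $d=0$, the reason is that $\pi$ is atomless. If $d>0$, each pair satisfies the equality for at most one $t$, and Fubini's theorem applies. Thus $\overline f$ and $\underline f$ converge to $f_{\tau^*}$ in $L^1$.

The first inequality in \eqref{eq:sandwich} now gives obedience. The second gives $U_{\tau^*}(T(\eta))=0$ for every $\eta$: take $j=0$ if $\eta=0$, and otherwise take $\varepsilon=\eta/j$ with $j\to\infty$. Hence $U_{\tau^*}$ vanishes $dH$-almost everywhere and, by continuity, on $\supp dH$. Finally, $H=0$ before $T(0)$, so the policy is silent there and $U_{\tau^*}(0)=A_0(T(0))$.
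\end{proof}

\subsection{Proofs for Section~\ref{sec:imp}}
\begin{proof}[Proof of Proposition~\ref{prop:imp}]
Take $P=H$. The integrand in \eqref{eq:Pi} has the sign of $\theta(q)e^{-\delta s}-H(s)$. This expression is strictly decreasing in $s$ and, by Lemma~\ref{lem:splice}, is positive exactly when $s<\tau^*$. So $\tau^*$ is the unique maximizer of $\Pi_H(\cdot,q)$. Lemma~\ref{lem:splice} supplies the other conditions for $H$ to support $\tau^*$. Optimality and uniqueness follow from Lemma~\ref{lem:price}.
\end{proof}

\subsection{Proofs for Section~\ref{sec:pat}}
\begin{proof}[Proof of Lemma~\ref{lem:horizon}]
The ratio $I(L,q)/\theta(q)$ is a weighted average of $e^{\gamma s}$ over $[0,L]$, which gives the bounds. Let $\psi(x)=x/(e^x-1)=\frac x2\coth\frac x2-\frac x2$. This function is convex on $(0,\infty)$, because $(u\coth u)''=2(u\coth u-1)/\sinh^2u>0$. Differentiation gives
\[
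L\,\frac{\partial}{\partial L}\log I(L,q)=\psi\big((r_p+\lambda_q)L\big)-\psi\big((r+\lambda_q)L\big).
\]
By convexity and $r_p\le r$, the right side is nonincreasing in $\lambda_q$. This proves the monotonicity. The last claim follows because a monotone function lies between its endpoint values.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pat}]
By \eqref{eq:finite}, $H(t)<1$ for all $t$. For $h\in[0,1)$, let $Q_L(h)$ be the infimum of $I(L,q)$ over bad pairs with $\pi>h$. It is finite and nondecreasing in $h$. If a higher rank implies a weakly higher $I(L,\cdot)$, then
\begin{equation}\label{eq:sort}
I(L,q)\ge Q_L(h)\ \text{ if }\pi>h,\qquad I(L,q)\le Q_L(h)\ \text{ if }\pi\le h.
\end{equation}
Let $Z\equiv\supp dH$. If $Z$ is empty, then $\tau^*=\infty$ is obedient and hence optimal. Otherwise let $t_0\equiv\min Z$ and $p(t)\equiv e^{\gamma t}Q_0(H(t))$, which is nondecreasing. In each part we exhibit a supporting price. We may pass to right-continuous versions, since this does not change $\Pi_P$.

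\emph{Part 1.} Choose $\ell$ with $\lambda_q\le\ell$ for bad tasks and $\lambda_q\ge\ell$ for good ones. Then $e^{(r+\ell)t}f_\eta(t)$ is continuous and nonincreasing in $t>0$. It is also continuous and strictly increasing in $\eta\in[0,1]$, and positive at $\eta=1$. Let $h(t)$ be the right side of \eqref{eq:myopic}. If $\eta>h(t)$, then $f_\eta>0$ up to and slightly beyond $t$, so $T(\eta)>t$. If $\eta<h(t)$, then $f_\eta<0$ on $[t,\infty)$, so $T(\eta)\le t$. This proves \eqref{eq:myopic}.

For $t>t_0$ we have $H(t)>0$, and so $f_{\tau^*}(t)=0$. Thus $U_{\tau^*}=0$ on $[t_0,\infty)$. Let $P=0$ before $t_0$ and $P=p$ from $t_0$ on. By \eqref{eq:sort} with $L=0$, the integrand in \eqref{eq:Pi} is nonnegative before $\tau^*$ and nonpositive afterward. So $P$ supports $\tau^*$.

\emph{Part 2.} Let $\hat\eta$ be the threshold of $\KG$, and suppose that $\KG$ is obedient. If $\hat\eta=0$, it is silence, which is optimal. Otherwise its continuation value at time zero is $A_{\hat\eta}(\infty)=0$. Take the constant price $P=Q_\infty(\hat\eta)$. Each $\Pi_P(\cdot,q)$ is quasi-convex, with value $0$ at zero and $|v(q)|(\Theta(q)-P)$ at infinity. By \eqref{eq:sort} with $L=\infty$, $P$ supports $\KG$.

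Obedience also gives $T(\eta)=\infty$ for $\eta\ge\hat\eta$. For $\eta<\hat\eta$ and $t>0$ we have $A_\eta(t)<A_{\hat\eta}(t)\le A_{\hat\eta}(\infty)=0$, so $T(\eta)=0$. Hence $\JIT=\KG$.

In an optimistic environment, choose $\ell$ with $\lambda_q\ge\ell$ for bad tasks and $\lambda_q\le\ell$ for good ones. Under $\KG$, $e^{(r+\ell)s}U(s)=\E[v(q)e^{(\ell-\lambda_q)s}\ind{\pi>\hat\eta}]$. This is nondecreasing in $s$ and nonnegative at $s=0$, so $\KG$ is obedient.

\emph{Part 3.} A higher total rank implies weakly higher $\Theta$. It also implies weakly higher $\theta$. If the total ratios differ, this is agreement. If they are equal, it holds because ties are broken by $\lambda$ and $(r_p+\lambda)/(r+\lambda)$ is nondecreasing. By Lemma~\ref{lem:horizon}, \eqref{eq:sort} therefore holds for every $L\in[0,\infty]$.

Call each component $(s,u)$ of $[t_0,\infty)\setminus Z$ a \emph{gap}. Then $s\in Z$, $u\in Z\cup\{\infty\}$, and $H$ is constant on $[s,u)$. Define
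\[
P(t)=\begin{cases}0,&t<t_0,\\ p(t),&t\in Z,\\ e^{\gamma s}Q_{u-s}(H(s)),&t\text{ in the gap }(s,u).\end{cases}
\]
On a gap, Lemma~\ref{lem:horizon} gives $P\ge p(s)$ and, if $u<\infty$, also $P\le e^{\gamma u}Q_0(H(s))\le p(u)$. So $P$ is nondecreasing. Its measure is supported on $Z$, where $U_{\tau^*}=0$ by Lemma~\ref{lem:splice}.

Fix a bad pair. Its quitting time $\tau^*$ is the first time at which $H\ge\pi$. So $\tau^*\in Z\cup\{\infty\}$, and every gap lies wholly before or wholly after $\tau^*$. On $Z$, the integrand in \eqref{eq:Pi} has the sign of $\theta(q)-Q_0(H(t))$. Its integral over a gap $(s,u)$ of length $L$ is
\[
e^{-(r_p+\lambda_q)s}\,|v(L,q)|\,\big(I(L,q)-Q_L(H(s))\big).
\]
By \eqref{eq:sort}, both quantities are nonnegative before $\tau^*$ and nonpositive afterward. We may sum over the gaps, because the positive part of the integrand is integrable. It follows that $\tau^*$ maximizes $\Pi_P(\cdot,q)$ over $Z\cup\{\infty\}$. Finally, $\Pi_P(\cdot,q)$ is increasing on $[0,t_0]$ and quasi-convex on the closure of each gap. So $\tau^*$ is a global maximizer, and $P$ supports it.
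\end{proof}

\begin{proof}[Details for Example~\ref{ex:exp}]
With $n=m+t$,
\[
\E\big[(q^2-c)e^{-qt}\ind{q>k}\big]=\frac mn e^{-nk}\Big(k^2+\frac{2k}n+\frac2{n^2}-c\Big).
\]
For $t<t_0$ this is positive for all $k\ge0$. For $t\ge t_0$ it has the sign of $k-k(t)$. Since $\theta(q)=q/(c-q^2)$ is increasing, the patient case follows from \eqref{eq:myopic}.

In the impatient case, for $t>t_0$, $f_\eta(t)$ has the sign of $\eta-M(t)$, where
\[
M(t)\equiv\theta(k(t))e^{-\delta t}=\frac n2\Big(1-\frac1{\sqrt{cn^2-1}}\Big)e^{-\delta t}.
\]
This function is strictly log-concave and vanishes at $t_0$ and at infinity. Hence $T(\eta)$ is either $\infty$ or the first time at which $M=\eta$, and it is $\infty$ for $\eta\ge\max M$. It is finite for small $\eta$, because $A_\eta\to A_0$ uniformly and $A_0(\infty)<A_0(t_0)$. Let $\eta^*=\inf\{\eta:T(\eta)=\infty\}>0$, and let $t_1$ be the first time at which $M=\eta^*$. Then $H=M$ on $[t_0,t_1]$ and $H=\eta^*$ afterward.
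\end{proof}

\begin{Lem}[Comparison]\label{lem:comp}
Let $r_p\le r$ and let $P$ be a price path. Let $q_1,q_2$ be bad tasks with $\theta_1>\theta_2$ and $\Theta_1>\Theta_2$. If $t_i$ maximizes $\Pi_P(\cdot,q_i)$ for $i=1,2$, then $t_1\ge t_2$.
\end{Lem}
\begin{proof}
Suppose that $t_1<t_2$, and put $h_i(s)=e^{-(r+\lambda_i)s}(\theta_ie^{\gamma s}-P(s))$. Optimality of $t_2$ gives $R(s)\equiv\int_s^{t_2}h_2\ge0$ for all $s<t_2$. We show that $\int_{t_1}^{t_2}h_1>0$, which contradicts optimality of $t_1$.

First let $\lambda_1\le\lambda_2$, so that $\phi(s)=e^{(\lambda_2-\lambda_1)s}$ is nondecreasing. If $t_2=\infty$, then $R(s)\ge0$ and monotonicity of $P$ give $P(s)\le\Theta_2e^{\gamma s}$. So in all cases $\phi h_2$ is absolutely integrable on $(t_1,t_2)$. Since $h_1>\phi h_2$, Fubini's theorem gives
\[
\int_{t_1}^{t_2}h_1>\int_{t_1}^{t_2}\phi h_2=\phi(t_1)R(t_1)+\int_{t_1}^{t_2}R\,d\phi\ge0.
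\]

Now let $\lambda_1>\lambda_2$. Let $\overline P_i$ be the average of $P$ on $(t_1,t_2)$ with weights $e^{-(r+\lambda_i)s}$. Then $\int_{t_1}^{t_2}h_i$ has the sign of $e^{\gamma t_1}I(t_2-t_1,q_i)-\overline P_i$, and this is nonnegative for $i=2$. The weights for $q_1$ are lower in the likelihood ratio order and $P$ is nondecreasing, so $\overline P_1\le\overline P_2$. By Lemma~\ref{lem:horizon}, $I(t_2-t_1,q_1)>I(t_2-t_1,q_2)$. So the sign is positive for $i=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gen}]
Let $P$ support $\tau$, and write $U=U_\tau$ and $f=f_\tau$.

\emph{Part 1.} On an open interval where $P$ is constant, $\theta(q)e^{\gamma s}-P$ is strictly increasing, so $\Pi_P(\cdot,q)$ has no local maximum there. Zero can be a maximizer only if $P(0)>0$. Thus every finite maximizer lies in the closed set $\supp dP$, on which $U=0$.

Let $t$ be a finite point in the support of $\tau$, and put $\hat f(s)=\E[a(q)e^{-(r+\lambda_q)s}\ind{\tau\ge t}]$. The events $\{\tau\ge t\}$ and $\{\tau>s\}$ differ only by bad tasks. So $\hat f\ge f$ before $t$ and $\hat f\le f$ after $t$. Hence $\int_s^t\hat f\ge U(s)\ge0$ for $s<t$, and $\int_t^s\hat f\le-U(s)\le0$ for $s>t$. Quitting at $t$ is therefore optimal.

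\emph{Part 2} is Lemma~\ref{lem:comp}.

\emph{Part 3.} Let $K$ be the part of the support of $\tau$ in $(0,\infty)$. Each $t\in K$ minimizes $U$, so $f(t-)\ge0\ge f(t)$. An atom of $\tau$ at $t$ would make $f$ jump up. So there are no atoms, $f$ is continuous on $(0,\infty)$, and $f=0$ on $K$.

\emph{Bounded intervals.} Let $\kappa(t)=P(t)e^{-\gamma t}$. If $t\in(0,\infty)$ maximizes $\Pi_P(\cdot,q_i)$, then $\kappa(t-)\le\theta_i\le\kappa(t)$. The function $\kappa$ has one-sided limits and the flow ratios are distinct. So on a small open interval $N$ on either side of any given date, at most one task $q_i$ is stopped. On $N$, the equation $f(t)=0$ reads $S_i(t)=\phi(t)$, where $\phi$ is the right side of \eqref{eq:phase}. Since $\phi$ is analytic, we can shrink $N$ so that $\phi$ is either nondecreasing or strictly decreasing on it.

In the first case, $S_i$ takes the same value at all points of $K\cap N$. As there are no atoms, the principal is silent on $N$. In the second case, $K$ has no gap with both endpoints in $N$, because $S_i$ is constant across a gap and $\phi$ is not. So $K\cap N$ is an interval. By compactness, every bounded interval splits into finitely many phases of the stated kinds.

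\emph{The tail.} It remains to treat unbounded $K$. Write $\tilde S_k(t)=S_k(t)-S_k(\infty)$ and $\Phi(t)=\sum_k\mu_ka_kS_k(\infty)e^{-\lambda_kt}$. Then
\[
e^{rt}f(t)=\Phi(t)-\sum_{k\text{ bad}}\mu_k|a_k|\tilde S_k(t)e^{-\lambda_kt}.
\]
The last sum is positive for all $t$, so $\Phi>0$ on $K$. Hence $e^{\ell t}\Phi(t)\to C>0$ for some $\ell$, and the derivative of $e^{\ell t}\Phi(t)$ tends to zero.

Suppose that $K$ has gaps $(s,u)$ with $s$ arbitrarily large. On such a gap,
\[
e^{(r+\ell)t}f(t)=e^{\ell t}\Phi(t)-\sum_{k\text{ bad}}c_ke^{(\ell-\lambda_k)t},\qquad c_k=\mu_k|a_k|\tilde S_k(s)\ge0,
\]
and $c_k\to0$ as $s\to\infty$. The terms with $\lambda_k\ge\ell$, and their derivatives, are therefore uniformly $o(1)$. Since $f(s)=0$, the terms with $\lambda_k<\ell$ sum to $C+o(1)$ at $t=s$. The derivative of their sum is then bounded away from zero for $t\ge s$. So for large $s$, $e^{(r+\ell)t}f(t)$ is strictly decreasing on the gap, which contradicts $f(s)=f(u)=0$.

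Thus $K$ contains a half-line, on which there are no silent phases. In a phase where $q_i$ is being stopped, the maximizers of $\Pi_P(\cdot,q_i)$ are dense, so $\kappa=\theta_i$ there. Since $\kappa$ cannot jump down, the flow ratio rises at each change of task. There are therefore finitely many changes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
\emph{Part 1.} Take a prior with support $\{q_1,q_2,q_3\}$ and $\mu_3a_3\le\mu_1|a_1|$. Stop $q_2$ at zero, and let
\[
S_1(t)=\frac{\mu_3a_3}{\mu_1|a_1|}e^{-(\lambda_3-\lambda_1)t}.
\]
Then $U\equiv0$. Under $P(t)=\theta_1e^{\gamma t}$, every time is a maximizer for $q_1$, and zero is the only maximizer for $q_2$. So $P$ supports this policy. By Lemma~\ref{lem:price}, every optimal policy stops $q_2$ at zero and has $U(0)=0<\Gamma(0)$. It must therefore keep $q_1$ with positive probability.

Next take a prior with support $\{q_1,q_2,q_4\}$ and $\mu_4v(q_4)\le\mu_2|v(q_2)|$. Stop $q_1$ at zero. Keep $q_2$ forever with probability $\mu_4v(q_4)/(\mu_2|v(q_2)|)$, and otherwise stop it at zero. Then $U(s)$ is a positive multiple of $e^{-\lambda_4s}-e^{-\lambda_2s}\ge0$. The constant price $\Theta_2$ supports this policy, and zero is the only maximizer for $q_1$. The conclusion follows as before.

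\emph{Part 2.} The polynomial
\[
R(z)=z(1-z)\prod_{j=1}^{n-1}(z-e^{-j})^2=\sum_{k=1}^{2n}(-1)^{k-1}m_kz^k
\]
has all $m_k>0$, because its nonzero roots are positive. Choose distinct qualities $q_1,\dots,q_{2n}$ with $\lambda_k=k$, such that $kq_k>c$ for odd $k$ and $kq_k<c$ for even $k$. Let
\[
P(t)=1+\varepsilon\sum_{j=1}^{n-1}\ind{t\ge j}.
\]
For even $k$, choose $b(q_k)>0$ so that $\Pi_P(\infty,q_k)=0$. For odd $k$, let $b(q_k)=1$.

At $\varepsilon=0$ and for even $k$, we have $\Pi_P(t,q_k)=|v(q_k)|(e^{-(r+k)t}-e^{-(r_p+k)t})<0$ on $(0,\infty)$. Fix $\varepsilon>0$ so small that $\Pi_P(j,q_k)<0$ for $j=1,\dots,n-1$ and all even $k$. Where $P$ is constant, $\Pi_P$ is strictly quasi-convex. So the maximizers for each bad task are exactly $0$ and $\infty$.

Given $p$, let $x_{2i}=p_i$, and let $x_k=1$ for odd $k$. Take $\mu_k$ proportional to $m_k/(|v(q_k)|x_k)$. Keep $q_k$ forever with probability $x_k$, and otherwise stop it at zero. Then $U(s)$ is a positive multiple of $R(e^{-s})$, which is nonnegative and vanishes at $s=0,1,\dots,n-1$. So $P$ supports this policy.

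By Lemma~\ref{lem:price}, any optimal policy uses only the times $0$ and $\infty$, with retention probabilities $x'_k$ that satisfy
\[
\sum_{k\text{ even}}\mu_k|v(q_k)|(x'_k-x_k)e^{-kj}=0,\qquad j=0,\dots,n-1.
\]
This Vandermonde system forces $x'=x$. Finally, $\KG$ randomizes over at most one task, so it is not optimal. By Proposition~\ref{prop:pat}, it is not obedient.
\end{proof}

\subsection{Proofs for Section~\ref{sec:value}}
\begin{proof}[Proof of Proposition~\ref{prop:value}]
We first show that a static rule is optimal if and only if some optimal policy has $\tau\in\{0,\infty\}$ almost surely. Such a policy is clearly static. Conversely, under a static rule the agent knows his planned quitting time at the outset. If the rule is optimal, only bad tasks are ever stopped. So whenever his plan is finite, he prefers to quit at zero.

\emph{Part 1.} If silence is obedient, it is optimal. If not, then $H\not\equiv0$, so the unique optimal policy stops every bad task in finite time. It does not stop almost all of them at zero, since then $U_{\tau^*}=\Gamma>0$ on $\supp dH$. So it is not static.

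\emph{Part 2.} If $\KG$ is obedient, it is optimal by Proposition~\ref{prop:pat}. Conversely, let $\tau\in\{0,\infty\}$ be optimal and supported by $P$. If $\tau=\infty$ almost surely, then $\KG$ is silence and is obedient. Otherwise zero is a maximizer for some bad task, so $P(0)>0$ and $U_\tau(0)=0$. Then $A_0(\infty)<0$, and $\KG$ also gives the agent zero.

Let $\nu$ be the measure $|v(q)|\,d\Prb$ on bad pairs. Let $D$ be the set of pairs kept by $\KG$ but not by $\tau$, and $D'$ the set kept by $\tau$ but not by $\KG$. Since both policies give the agent zero, $\nu(D)=\nu(D')$. Outside a null set, take pairs in $D$ and $D'$ with qualities $q$ and $q'$. The first has the higher total rank, so $\Theta(q)\ge\Theta(q')$. If this inequality were strict, the hypothesis would give $\theta(q)>\theta(q')$. That contradicts Lemma~\ref{lem:comp}, since $\tau$ stops the first pair and keeps the second. So the total ratios are equal, and the tie-breaking rule gives $\lambda_q\ge\lambda_{q'}$. Hence, for all $s$,
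\[
U_{\KG}(s)-U_\tau(s)=\int_{D'}e^{-(r+\lambda_q)s}\,d\nu-\int_De^{-(r+\lambda_q)s}\,d\nu\ge0,
\]
and $\KG$ is obedient.

\emph{Part 3.} Suppose that $\tau\in\{0,\infty\}$ is optimal and keeps a positive mass of bad tasks. Then there is an $\ell$ such that a positive mass of kept bad tasks has $\lambda_q\le\ell$, while all good tasks have $\lambda_q>\ell$. As $s\to\infty$, $e^{(r+\ell)s}\Gamma(s)\to0$ and $e^{(r+\ell)s}Y_\tau(s)$ stays bounded away from zero. This violates obedience. So $\tau$ stops almost all bad tasks at zero, and $U_\tau=\Gamma>0$ everywhere. Its supporting price must then be identically zero. But at that price, zero is not a maximizer of $\Pi_P(\cdot,q)$, which is a contradiction.
\end{proof}
\end{document}
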